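# Torsion and principal frequency of simply connected planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w_\Omega$ be the torsion function of a simply connected open set $\Omega\subset\mathbb R^2$, and let $\lambda(\Omega)$ be the bottom of its Dirichlet spectrum. Van den Berg and Bucur proved that $\lambda(\Omega)\|w_\Omega\|_\infty>1+\eta_1$ and $\lambda(\Omega)\|w_\Omega\|_1<(1-\eta_2)|\Omega|$, with $\eta_1\approx10^{-16}$ and $\eta_2\approx3\cdot10^{-13}$. We replace $1+\eta_1$ by $1.15$; the best constant cannot exceed $\pi^2/8=1.2337\ldots$. We replace $1-\eta_2$ by the best constant, $\pi^2/12$. Both results also hold for doubly connected domains.

## 1. Introduction

For a non-empty open set $\Omega\subset\mathbb R^2$ with $\lambda(\Omega)>0$, the torsion function $w_\Omega(x)=\int_\Omega G_\Omega(x,y)\,dy$ solves $-\Delta w=1$ with Dirichlet boundary conditions. Put
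$$M(\Omega)=\|w_\Omega\|_\infty,\qquad T(\Omega)=\int_\Omega w_\Omega .$$

### Previous results

**The product $\lambda M$.** One always has $\lambda M\ge1$, and finely perforated domains show that this is sharp [2, 8]. For convex domains Payne [9] proved $\lambda M\ge\pi^2/8$, with equality for a strip. Bañuelos and Carroll [1] conjectured that the constant $1$ remains sharp among simply connected domains. The first main theorem of van den Berg and Bucur [3] disproves this: for such domains $\lambda M>1+\eta_1$, with an explicit $\eta_1\approx10^{-16}$.

**The Pólya functional $\lambda T/|\Omega|$.** Its supremum over all open sets of finite measure is $1$ [4]. For convex planar domains, Deng [7] recently proved the conjectured sharp upper bound $\pi^2/12$, together with $T^2\le\frac56|\Omega|\int w_\Omega^2$. The bound $T\le\frac23|\Omega|M$ for convex domains is in [8].

For simply connected domains, the second main theorem of [3] gives $\lambda T/|\Omega|<1-\eta_2$ with $\eta_2\approx3\cdot10^{-13}$. That paper has similar bounds for the other two ratios, and it leaves open the maximisation of the Pólya functional in this class.

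To my knowledge, the bounds of [3] are the best previously known for simply connected domains.

### New results

Let $\mathcal S$ be the class of non-empty open subsets of $\mathbb R^2$ each of whose components is simply or doubly connected. No boundary regularity is assumed.

**Theorem A.** *If $\Omega\in\mathcal S$ and $\lambda(\Omega)>0$, then*
$$\lambda(\Omega)\,\|w_\Omega\|_\infty>1.15 .$$

The infimum of $\lambda M$ over simply connected domains therefore lies in $[1.15,\ \pi^2/8]$. This closes more than 64% of the gap between $1$ and the value for the strip. I do not determine the infimum, and whether it equals $\pi^2/8$ remains open.

**Theorem B.** *If $\Omega\in\mathcal S$ has finite measure, then*
$$\frac{\lambda(\Omega)T(\Omega)}{|\Omega|}\le\frac{\pi^2}{12},\qquad 
\frac{T(\Omega)^2}{|\Omega|\int_\Omega w_\Omega^2}\le\frac56,\qquad 
\frac{T(\Omega)}{|\Omega|\,M(\Omega)}\le\frac23 .$$
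*All three constants are best possible among simply connected domains.*

Theorem A also improves the Makai–Hayman inequality between $\lambda(\Omega)$ and the inradius $r(\Omega)$. For simply connected domains, [1, Theorem 1] states that
$$M(\Omega)\le\frac{7\zeta(3)}{16\,\mathcal U^2}\,r(\Omega)^2,$$
where $\mathcal U$ is the univalent Bloch–Landau constant. Combining this with Theorem A gives the following.

**Corollary C.** *If $\Omega$ is simply connected with finite inradius, then*
$$\lambda(\Omega)\,r(\Omega)^2>1.15\cdot\frac{16\,\mathcal U^2}{7\zeta(3)} .$$

With the older estimate $\mathcal U>0.57088$ (see [12] for its history), this raises the lower bound from $0.6197$ to $0.7126$. With Wikström's recent computer-assisted estimate $\mathcal U\ge0.619$ [12], it raises the lower bound from $0.7285$ to $0.8378$.

### Method

Topology enters only through one fact: the components of the superlevel sets of a superharmonic function have no more holes than the domain.

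For Theorem A, we combine this fact with the Gauss–Bonnet formula to obtain an entropy inequality for the logarithmic gradient of the first eigenfunction (Section 3). An explicit vector field then turns that inequality into a lower bound for $M$ (Sections 4 and 5).

For Theorem B (Section 6), we follow Deng's level-set argument for convex domains and use his test function [7]. What is new there is that the same topological fact makes convexity unnecessary.

## 2. Reduction to smooth domains

A *regular domain* is a bounded domain whose boundary consists of one or two disjoint smooth Jordan curves. A *regular set* is a finite union of regular domains with disjoint closures.

Each component of a set $\Omega\in\mathcal S$ is conformally equivalent to a disc, the plane, or an annulus $\{a<|z|<b\}$ with $0\le a<b\le\infty$. Taking images of relatively compact concentric discs or annuli, we obtain regular sets $U_n\Subset\Omega$ that increase to $\Omega$. By density of $C_c^\infty(\Omega)$ in $H_0^1(\Omega)$ and monotone convergence of Green functions,
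$$\lambda(U_n)\downarrow\lambda(\Omega),\qquad w_{U_n}\uparrow w_\Omega,\qquad |U_n|\uparrow|\Omega| .$$

It therefore suffices to prove the inequalities of Theorem B for regular sets. For Theorem A it suffices to prove
$$\lambda(U)M(U)\ge1.1508\quad\text{for every regular domain }U. \tag{1}$$
Indeed, applying (1) to a component of $U_n$ with least eigenvalue gives $\lambda(U_n)M(\Omega)\ge1.1508$, and we let $n\to\infty$.

**Lemma 1.** *Let $U$ be a regular set. Let $v\in C^\infty(\overline U)$ be superharmonic with $v=0$ on $\partial U$. If $t\in(0,\max v)$ is a regular value of $v$, then $\{v>t\}$ is a regular set.*

*Proof.* We may assume that $U$ is connected. The set $\{v>t\}\Subset U$ has smooth boundary, so it has finitely many components, and their closures are disjoint.

Let $H$ be the interior of an inner boundary curve of one component. If $H\subset U$, the minimum principle gives $v\ge t$ in $H$. This is impossible, because $v<t$ at the points of $H$ close to $\partial H$. Hence $H$ meets $\mathbb R^2\setminus U$.

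Since $\partial H\subset U$, the set $H$ contains a whole component of $\mathbb R^2\setminus U$, necessarily a bounded one. There is at most one such component. Different inner boundary curves of one domain have disjoint interiors, so each component of $\{v>t\}$ has at most one inner boundary curve. ∎

## 3. An entropy inequality for the first eigenfunction

In Sections 3–5, $U$ is a regular domain, scaled so that $\lambda(U)=1$. Let $u>0$ be a first eigenfunction and let $w=w_U$. Both belong to $C^\infty(\overline U)$. Their Laplacians do not vanish in $U$, so their critical sets and level sets have measure zero. The maximum principle gives $u\le\|u\|_\infty w$.

Put
$$q=\frac{2|\nabla u|^2}{u^2},\qquad h(s)=(s-1)\log s\quad(s>0).$$
The function $h$ is non-negative, and it is strictly convex because $h''(s)=s^{-1}+s^{-2}$. Since $-\Delta u=u$,
$$\operatorname{div}(u^2\nabla u)=u^3(q-1),\qquad\text{and hence}\qquad\int_Uu^3q=\int_Uu^3 . \tag{2}$$

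**Lemma 2.** $\displaystyle\int_Uu^3\,h(q)\le3\int_Uu^3 .$

*Proof.* Where $\nabla u\ne0$, let $\nu=\nabla u/|\nabla u|$ and $\kappa=-\operatorname{div}\nu$. Thus $\kappa$ is the curvature of the boundary of the superlevel set, positive for a disc. We have
$$\kappa|\nabla u|=\nabla^2u(\nu,\nu)-\Delta u=\nabla^2u(\nu,\nu)+u,$$
so $\kappa|\nabla u|$ is bounded. Differentiating $q$ gives
$$\nabla q\cdot\nabla u=q\,\bigl(2\nabla^2u(\nu,\nu)-uq\bigr)=q\,\bigl(2\kappa|\nabla u|-2u-uq\bigr).$$

For $\varepsilon>0$, consider the vector field $u^2\log\frac{q+\varepsilon}{1+\varepsilon}\,\nabla u$. By Hopf's lemma, $\nabla u\ne0$ on $\partial U$, so this field is $C^1$ on $\overline U$ and vanishes on $\partial U$. The divergence theorem and (2) give
$$\int_Uu^3(q-1)\log\frac{q+\varepsilon}{1+\varepsilon}
=\int_U\frac q{q+\varepsilon}\,\bigl(2u^3+u^3q-2u^2\kappa|\nabla u|\bigr).$$
The integrand on the left is non-negative, and the one on the right is bounded uniformly in $\varepsilon$. Letting $\varepsilon\to0$ and using Fatou's lemma, dominated convergence and (2), we get
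$$\int_Uu^3h(q)\le3\int_Uu^3-2\int_Uu^2\kappa|\nabla u| .$$

By the coarea formula, Sard's theorem and the Gauss–Bonnet formula,
$$\int_Uu^2\kappa|\nabla u|=\int_0^{\max u}t^2\int_{\{u=t\}}\kappa\,d\mathcal H^1\,dt=2\pi\int_0^{\max u}t^2\,\chi(\{u>t\})\,dt .$$
Here $\chi$ is the number of components minus the number of inner boundary curves. By Lemma 1, $\chi(\{u>t\})\ge0$ for almost every $t$. ∎

The constant $3$ comes from the strip: the profile $u=\cos y$ on $(-\pi/2,\pi/2)$ gives equality.

## 4. A criterion for a lower bound on $M$

Dots denote derivatives with respect to $t$.

**Proposition 3.** *Let $m>0$. Let $\alpha,\beta$ be continuous, piecewise $C^1$ functions on $(0,m]$ with $\alpha(t)=O(t^{-1})$ and $\beta(t)=O(t^{-2})$ as $t\to0$. Define $s(t)>0$ and $D(t)$ by*
$$s+\log s=\beta-\alpha,\qquad D=\beta-s-\frac1s-1 . \tag{3}$$
*Suppose that, except at finitely many points,*
$$D\ge0,\qquad\dot\beta\le0,\qquad(\dot\alpha-3\beta)^2\le-8D\dot\beta . \tag{4}$$
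*Then $M(U)>m$.*

*Proof.* Suppose that $w\le m$ in $U$. Below, $\alpha,\beta,s,D$ and their derivatives are evaluated at $w$. Put $\xi=\nabla u/u$, so that $q=2|\xi|^2$, and define
$$X=\alpha\,u^2\nabla u-\beta\,u^3\nabla w .$$
This field is locally Lipschitz in $U$. By (2) and $-\Delta w=1$, almost everywhere
$$u^{-3}\operatorname{div}X=\alpha(q-1)+\beta+(\dot\alpha-3\beta)\,\xi\cdot\nabla w-\dot\beta\,|\nabla w|^2 .$$

Conditions (4) imply
$$2D|\xi|^2+(\dot\alpha-3\beta)\,\xi\cdot\nabla w-\dot\beta\,|\nabla w|^2\ge0 .$$
Together with (3), this gives
$$u^{-3}\operatorname{div}X\ge\beta-\alpha+(\alpha-D)q=s+\log s+\Bigl(1+\frac1s-\log s\Bigr)q .$$

Now set
$$R=h(q)-h(s)-h'(s)(q-s)=h(q)+s+\log s-1-\Bigl(\log s+1-\frac1s\Bigr)q .$$
By strict convexity, $R\ge0$, with equality only where $q=s$. The last inequality can be written as
$$u^3R\le\operatorname{div}X+u^3\bigl(h(q)-1-2q\bigr). \tag{5}$$

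Integrate (5) over $\{w>\varepsilon\}$. Since $u\le\|u\|_\infty w$, the growth assumptions give $|X|\le Cw$. By Hopf's lemma, the curves $\{w=\varepsilon\}$ are smooth and have bounded length for small $\varepsilon$. Hence the integral of $\operatorname{div}X$ tends to $0$ as $\varepsilon\to0$. Using (2) and Lemma 2, we obtain
$$\int_Uu^3R\le\int_Uu^3h(q)-3\int_Uu^3\le0 .$$

Thus $q=s(w)$ almost everywhere, and by continuity everywhere in $U$. But $q=0$ at a maximum point of $u$, whereas $s>0$. This is a contradiction. ∎

## 5. Proof of Theorem A

We construct $\alpha$ and $\beta$ satisfying Proposition 3 with $m>1.1508$, which proves (1). On most of the interval we use a parameter $\rho\ge10/3$, with $\beta=\rho^2$ and $\alpha$ piecewise affine in $\rho$. We then choose $t=t(\rho)$ so that the last condition in (4) holds with equality.

### Step 1. An auxiliary function

For $d>0$ and $4d\ge3A$, define
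$$\omega(d,A)=\frac{\bigl(2\sqrt d+\sqrt{4d-3A}\bigr)^2}{9}=\frac{8d-3A+4\sqrt{d(4d-3A)}}{9}.$$
This function is positive, increasing and concave in $d$, and decreasing in $A$. Since $\sqrt\omega$ is a root of $3y^2-4\sqrt d\,y+A=0$,
$$(A+3\omega)^2=16\,d\,\omega . \tag{6}$$

### Step 2. The data

Take the exact numbers $\rho_i,s_i$, $0\le i\le15$, from the table below. They come from an approximate optimisation, which plays no role in the proof. Define
$$\alpha_i=\rho_i^2-s_i-\log s_i,\qquad d_i=\frac{\rho_i^2-s_i-1/s_i-1}{\rho_i},\qquad A_i=\frac{\alpha_{i+1}-\alpha_i}{\rho_{i+1}-\rho_i}\quad(i\le14).$$
Set $\rho_{16}=\infty$ and $A_{15}=d_{16}=3.66$. For $0\le i\le15$, let
$$\ell_i=\Bigl(\frac1{\rho_i}-\frac1{\rho_{i+1}}\Bigr)\frac{\omega(d_i,A_i)+\omega(d_{i+1},A_i)}2 .$$

The last five columns of the table are one-sided bounds, rounded in the direction shown. By the monotonicity of $\omega$, each of the last three columns can be checked from the rounded entries in the columns before it.

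| $i$ | $\rho_i$ | $s_i$ | $d_i\ge$ | $A_i\le$ | $\omega(d_i,A_i)\ge$ | $\omega(d_{i+1},A_i)\ge$ | $\ell_i\ge$ |
|---|---|---|---|---|---|---|---|
| 0 | 10/3 | 0.14 | 0.848 | −13.256 | 7.861 | 9.759 | 0.02097 |
| 1 | 3.36 | 0.22 | 1.644 | −4.336 | 5.428 | 6.393 | 0.02579 |
| 2 | 3.41 | 0.34 | 2.154 | −1.078 | 4.519 | 5.216 | 0.03670 |
| 3 | 3.5 | 0.56 | 2.544 | 0.466 | 4.206 | 4.583 | 0.03487 |
| 4 | 3.6 | 0.83 | 2.756 | 1.463 | 3.862 | 4.182 | 0.04468 |
| 5 | 3.75 | 1.28 | 2.933 | 2.079 | 3.698 | 3.990 | 0.06406 |
| 6 | 4 | 2.17 | 3.092 | 2.531 | 3.612 | 3.813 | 0.06475 |
| 7 | 4.3 | 3.44 | 3.199 | 2.825 | 3.554 | 3.723 | 0.07201 |
| 8 | 4.7 | 5.45 | 3.288 | 3.063 | 3.506 | 3.670 | 0.08642 |
| 9 | 5.3 | 9.1 | 3.373 | 3.226 | 3.516 | 3.644 | 0.07880 |
| 10 | 6 | 14.3 | 3.438 | 3.356 | 3.519 | 3.643 | 0.08526 |
| 11 | 7 | 23.45 | 3.501 | 3.418 | 3.583 | 3.707 | 0.11571 |
| 12 | 9 | 47.9 | 3.564 | 3.489 | 3.638 | 3.723 | 0.10223 |
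| 13 | 12 | 99.7 | 3.607 | 3.565 | 3.648 | 3.732 | 0.12300 |
| 14 | 20 | 326 | 3.649 | 3.602 | 3.695 | 3.715 | 0.11115 |
| 15 | 50 | 2316 | 3.659 | 3.660 | 3.657 | 3.660 | 0.07317 |

For example, $A_5=2.0785\ldots$, $d_5=2.9336\ldots$ and $d_6=3.0922\ldots$. Also $\omega(2.933,2.079)=3.6983\ldots$ and $\omega(3.092,2.079)=3.9905\ldots$. Hence $\ell_5\ge(3.698+3.990)/120>0.06406$.

Adding the last column gives
$$\sum_{i=0}^{15}\ell_i\ge1.13957 . \tag{7}$$
The table also shows that, for $0\le i\le15$,
$$\min(d_i,d_{i+1})>\max\bigl(0,\tfrac34A_i\bigr),\qquad A_i<4,\qquad 1+s_i<2(\rho_i-2)^2 . \tag{8}$$

### Step 3. Interpolation and concavity

For $\rho_i\le\rho<\rho_{i+1}$, set
$$\beta=\rho^2,\qquad\alpha=\alpha_i+A_i(\rho-\rho_i),\qquad A=A_i .$$
Define $s$ and $D$ by (3), and put $d=D/\rho$. The functions $\alpha,s,d$ are continuous on $[\rho_0,\infty)$ and equal $\alpha_i,s_i,d_i$ at $\rho_i$. By (3),
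$$D=\alpha+\log s-\frac1s-1 .$$
As $\rho\to\infty$ we have $s\to\infty$ and $\log s=O(\log\rho)$, so $d\to A_{15}=d_{16}$.

We claim that $d$ is a concave function of $z=1/\rho$ on each interval $[1/\rho_{i+1},1/\rho_i]$. With primes denoting $\rho$-derivatives,
$$s'=\frac{s\,(2\rho-A_i)}{1+s},\qquad D'=A_i+\frac{2\rho-A_i}s,\qquad D''=-\frac{(2\rho-A_i)^2-2(1+s)}{s(1+s)} .$$
By (8), the numerator $(2\rho-A_i)^2-2(1+s)$ is positive at $\rho_i$. Its derivative is $(2\rho-A_i)\bigl(4-\frac{2s}{1+s}\bigr)>0$. Hence $D''<0$ on $(\rho_i,\rho_{i+1})$. The claim follows, because the second $z$-derivative of $zD(1/z)$ is $z^{-3}D''(1/z)$.

Concavity and (8) give $d>0$ and $4d>3A$ throughout. Therefore $\omega=\omega(d,A)$ is well defined. Since $\omega$ is increasing and concave in $d$, it is a concave function of $z$ on each interval. The trapezoidal rule thus gives a lower bound:
$$\int_{\rho_i}^{\rho_{i+1}}\frac{\omega}{\rho^2}\,d\rho=\int_{1/\rho_{i+1}}^{1/\rho_i}\omega\,dz\ge\ell_i . \tag{9}$$

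### Step 4. The change of variable

Put
$$t(\rho)=\int_\rho^\infty\frac{\omega(d(r),A(r))}{r^2}\,dr,\qquad m_0=t(\rho_0).$$
By (7) and (9), $m_0\ge1.13957$.

Regard $\alpha$ and $\beta$ as functions of $t\in(0,m_0]$. They are continuous and piecewise $C^1$. As $\rho\to\infty$ we have $t\sim3.66/\rho$, so $\alpha=O(t^{-1})$ and $\beta=O(t^{-2})$. Since $\dot\rho=-\rho^2/\omega$,
$$\dot\beta=-\frac{2\rho^3}\omega<0,\qquad\dot\alpha=-\frac{A\rho^2}\omega .$$
By (6),
$$(\dot\alpha-3\beta)^2=\frac{\rho^4(A+3\omega)^2}{\omega^2}=\frac{16\rho^3D}\omega=-8D\dot\beta .$$
Also $D=\rho d>0$. Hence (4) holds on $(0,m_0]$.

### Step 5. The last interval

At $t=m_0$ we have $\beta=100/9$ and $s=0.14$. Continue with $\beta$ constant and $\dot\alpha=3\beta=100/3$, until $s$ has decreased to $0.1$. On this interval
$$D\ge\frac{100}9-0.1-10-1>0,$$
and the other two conditions in (4) hold with equality. By (3), the length of the interval is
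$$\frac3{100}\,(0.04+\log1.4)>0.01129 .$$

Proposition 3 therefore applies with
$$m>1.13957+0.01129=1.15086 .$$
This proves (1), and with it Theorem A. ∎

## 6. Proof of Theorem B

We use Sz.-Nagy's theorem on inner parallel curves [11]; see also [6, Section 3]. Let $G$ be a smooth bounded planar domain with $k$ holes and perimeter $L$. The theorem states that, for almost every $r$ between $0$ and the inradius, the set $\{x\in G:\operatorname{dist}(x,\partial G)=r\}$ has length at most $L+2\pi(k-1)r$.

This yields the following known inequality, which goes back to Pólya [10]; see [6] for sets with holes. We include the short proof.

**Lemma 4.** *If $G$ is a regular set with perimeter $L$, then $T(G)\ge|G|^3/(3L^2)$.*

*Proof.* Let $\delta=\operatorname{dist}(\cdot,\partial G)$ on $G$, and let $\mu(r)=|\{\delta>r\}|$. By the coarea formula, $\mu$ is absolutely continuous. Sz.-Nagy's theorem, summed over the components, gives $0\le-\mu'\le L$ almost everywhere.

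The function $v=L^{-1}\int_0^\delta\mu(r)\,dr$ belongs to $H_0^1(G)$ and satisfies
$$\int_Gv=\frac1L\int_0^\infty\mu^2\,dr\ \ge\ \frac1{L^2}\int_0^\infty\mu^2(-\mu')\,dr=\int_G|\nabla v|^2=\frac{|G|^3}{3L^2}.$$
The lemma follows from the variational bound $T(G)\ge2\int_Gv-\int_G|\nabla v|^2$. ∎

Now let $U$ be a regular set, scaled so that $T(U)=|U|/3$. Write $w=w_U$ and $M=M(U)$. For $0\le t\le M$, define
$$a(t)=|\{w>t\}|,\qquad\tau(t)=\int_t^Ma(r)\,dr,\qquad y(t)=\Bigl(\frac{\tau(t)}{\tau(0)}\Bigr)^{1/3}.$$
The level sets of $w$ have measure zero, so $a$ is continuous. The function $y$ decreases from $1$ to $0$ and is $C^1$ on $[0,M)$. Since $\tau(0)=|U|/3$,
$$a=-\dot\tau=-|U|\,y^2\dot y . \tag{10}$$

Let $t\in(0,M)$ be a regular value of $w$, and let $L(t)$ be the length of $\{w=t\}$. The divergence theorem and the coarea formula give
$$\int_{\{w=t\}}|\nabla w|\,d\mathcal H^1=a(t),\qquad\int_{\{w=t\}}\frac{d\mathcal H^1}{|\nabla w|}=-\dot a(t). \tag{11}$$
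By the Cauchy–Schwarz inequality, $L^2\le-a\dot a$.

By Lemma 1, $\{w>t\}$ is a regular set. Its torsion function is $w-t$, so its torsional rigidity is $\tau(t)$. Lemma 4 gives $a^3\le3\tau L^2\le-3\tau a\dot a$. By Sard's theorem, it follows that
$$\frac{\dot a}a\le\frac{\dot\tau}{3\tau}\quad\text{for almost every }t\in(0,M).$$

Because $\log a$ is non-increasing, its increment on $[0,t]$ is at most the integral of its almost-everywhere derivative. Hence $a(t)\le|U|\,y(t)$. By (10),
$$-y\dot y\le1\quad\text{on }[0,M),\qquad\text{and so}\qquad y(t)^2\ge1-2t\quad\text{on }[0,M]. \tag{12}$$

**The bound $2/3$.** Since $y(M)=0$, (12) gives $M\ge1/2$. Hence $T(U)\le\frac23|U|M$.

**The bound $5/6$.** By (12),
$$\int_Uw^2=2\int_0^M\tau\,dt\ge\frac{2|U|}3\int_0^{1/2}(1-2t)^{3/2}\,dt=\frac{2|U|}{15}=\frac65\cdot\frac{T(U)^2}{|U|}.$$

**The bound $\pi^2/12$.** Define the Lipschitz function
$$\phi(t)=\int_0^t\frac{\sin(\pi y(r)/2)}{y(r)}\,dr ,$$
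so that $\phi(w)\in H_0^1(U)$. By (12), $\dot\phi\ge-\dot y\sin(\pi y/2)$. Integrating gives $\phi\ge\frac2\pi\cos(\pi y/2)$. Using the coarea formula, (11) and (10), we find
$$\int_U|\nabla\phi(w)|^2=\int_0^M\dot\phi^2a\,dt=|U|\int_0^1\sin^2\frac{\pi y}2\,dy=\frac{|U|}2$$
and
$$\int_U\phi(w)^2=\int_0^M2\phi\dot\phi\,a\,dt\ge\frac{2|U|}\pi\int_0^1y\sin(\pi y)\,dy=\frac{2|U|}{\pi^2}.$$
Thus $\lambda(U)\le\pi^2/4$, that is, $\lambda(U)T(U)\le\frac{\pi^2}{12}|U|$.

By Section 2, all three inequalities extend to every $\Omega\in\mathcal S$ of finite measure.

**Sharpness.** As in the convex case [5, 7], take the rectangles $Q_n=(-n,n)\times(-1,1)$. Then $w_{Q_n}\le(1-x_2^2)/2$, so
$$M(Q_n)\le\frac12,\qquad\int_{Q_n}w_{Q_n}^2\le\frac2{15}|Q_n| .$$
Also $\lambda(Q_n)\ge\pi^2/4$. The test function $\min(1,n-|x_1|)\,(1-x_2^2)/2$ gives $T(Q_n)\ge|Q_n|/3-O(1)$. Hence the three ratios tend to $\pi^2/12$, $5/6$ and $2/3$ respectively. ∎
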